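# The Optimality Gap of Separating Curves for Downlink OFDMA in 2-D Cellular Networks of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ksairi, Bianchi and Ciblat showed that, in a three-sector OFDMA downlink with fractional frequency reuse, separating protected from non protected users by fixed curves is asymptotically optimal. We determine how much power this rule wastes with $K$ users per cell. The mean excess per cell is $O(K^{-1/2})$ for every traffic density, and $O(K^{-1})$ on average over small random perturbations of any density bounded above and below. It is $O(K^{-2})$ when the separation may depend on the actual users. None of these exponents can be improved. The bounds do not depend on the number of cells, and they allow interference in the protected bands. For three sectors and almost every perturbation, we also obtain the limit law of $K$ times the excess.

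## I. Introduction

We study power control and subcarrier assignment in an OFDMA downlink with statistical channel knowledge. Under fractional frequency reuse, each base station has a band shared with all its neighbors and a protected band. All rate requirements must be met with the least total power. This problem is nonconvex.

One-dimensional two-cell networks were treated in [2], [3]. For three sectors in the plane, Ksairi, Bianchi and Ciblat [1] proposed to divide each cell in advance by a curve computed from the limit distribution of the traffic. Their Theorem 1 states that the resulting power and the minimum power have the same limit as the number of users grows. It gives no rate, and larger networks are examined by simulation only. Its derivation also uses Conjecture 1 of [2], which was checked numerically. We know of no published estimate of the gap between the two powers.

Related phenomena are known elsewhere. Shapley–Folkman rounding gives gaps of order $N^{-2}$ for $N$ agents whose cost is a smooth convex function of a finite-dimensional aggregate [4]. In nonconvex mean field control, the rate is $N^{-1}$ on an open dense set [5] and can be slower outside it. In stochastic programming, ties between optimal solutions produce a bias of order $N^{-1/2}$ [6]. These results do not cover the present problem. Here the cost is defined by an interference fixed point, the decision is a partition of the plane, and the number of coupled cells is unbounded.

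Our contributions are as follows.

1. For any positions of the users, restricting each user to one band costs $O(K^{-2})$ per cell (Theorem 1).
2. Curves fixed in advance cost $O(K^{-1/2})$ per cell for every traffic density (Theorem 2). The same argument proves Theorem 1 of [1] without any conjecture.
3. For typical densities, fixed curves cost $O(K^{-1})$ per cell, whatever the size of the network (Theorem 3). In the model of [1], we find the limit law of the rescaled gap (Theorem 4).
4. All three orders are sharp in the model of [1] (Theorem 5). In particular, the rate $K^{-1}$ does not hold for every density.

Sections II and III describe the model and the optimization problem. Section IV studies the power needed by a given division of the traffic. Section V contains the theorems. The longer proofs are in the appendices.

## II. System Model

There are $M$ cells. Cell $c$ occupies a compact region and uses a reused band $i=1$ and a protected band $i=2$, of widths $\alpha_1,\alpha_2\in(0,1)$. We write $\ell=(c,i)$ for a cell-band pair, and $q_\ell$ for the average power transmitted on it. As in [1], interference is treated as Gaussian noise determined by these average powers. At position $z$, the inverse gain-to-interference-plus-noise ratio is

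$$n_\ell(z,q)=a_c(z)\Big(1+\sum_m h_{\ell m}(z)\,q_m\Big).$$

Here $a_c$ is the noise variance divided by the direct gain, and $h_{\ell m}\ge0$ is a cross gain divided by the noise variance. Both are continuous. We have $h_{\ell m}=0$ unless $m=(j,i)$ with $j\neq c$. Put $\omega_{\ell m}=\sup h_{\ell m}$.

Fading is fast and Rayleigh, so the spectral efficiency at mean SINR $x$ is $\varphi(x)=\mathbb E\log(1+xZ)$, with $Z$ standard exponential. Let $\psi=\varphi^{-1}$.

The traffic of cell $c$ is a finite measure $\mu_c$, of mass $|\mu_c|$. Users at positions $z_k$ with required rates $R_k$ give the measure $\sum_kR_k\delta_{z_k}$.

**Assumption 1.** We have $0<a_-\le a_c\le a_+$, and all traffic measures have mass at most $R_+$. In band $i$, the row and column sums of $(\omega_{\ell m})$ are at most $\Omega_i$. Moreover,

$$\Omega_2U<1/2,\qquad\text{where } U=a_+\alpha_2\,\psi(R_+/\alpha_2).$$

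The last condition ensures that the protected bands alone could carry the traffic even if their cross gains were doubled. It is void when these bands are free of interference.

Assumption 1 holds throughout, and we put $\Omega=\max(\Omega_1,\Omega_2)$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and the generic constant $\kappa>0$, **never depend on $M$ or $K$**.

For some results we need the sector geometry. Let

$$\mathcal D=\{(x,y):\ |x|/\sqrt3\le y\le1-|x|/\sqrt3,\ y\ge\epsilon\},\qquad 0<\epsilon<1/2 .$$

As in [1], the parameter $\epsilon$ excludes a small neighborhood of the base station, which lies at the origin.

**Assumption 2.** In its own coordinates, each cell occupies $\mathcal D$, and $a_c(z)=\sigma^2|z|^s/\eta$ for fixed $\sigma,\eta,s>0$. We have $h_{(c,i),(j,i)}(z)=\eta|z-o_j|^{-s}/\sigma^2$ for $j$ in a set $\mathcal N_{c,i}$ of interferers, and the other cross gains vanish. These sets satisfy $\mathcal N_{c,2}\subsetneq\mathcal N_{c,1}$. The sites $o_j$, $j\in\mathcal N_{c,1}$, are distinct and lie outside the full rhombus ($\epsilon=0$), on which $a_+$ and $\Omega_i$ are computed. The local configurations of sites belong to a fixed finite list.

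The model of [1], called here the *three-sector network*, satisfies both assumptions. It has cells $A,B,C$, widths $\alpha_1=\alpha$ and $\alpha_2=(1-\alpha)/3$, interfering sites $(\pm\sqrt3/2,\,3/2)$, and $\mathcal N_{c,2}=\emptyset$.

## III. Joint Resource Allocation Problem

Sending rate $R$ at spectral efficiency $e$ takes bandwidth $R/e$ and average power $Rn\zeta(e)$, where $\zeta(e)=\psi(e)/e$. The function $\zeta$ is smooth on $[0,\infty)$, and $\zeta(e)=1+e+O(e^2)$.

A *split* of $\mu$ is a family of measures $\nu=(\nu_\ell)$ with $\nu_{c,1}+\nu_{c,2}=\mu_c$.

**Problem 1.** Minimize $\sum_\ell q_\ell$ over splits $\nu$ of $\mu$, efficiencies $e_\ell(z)>0$ and powers $q\ge0$, subject to

$$\int\frac{d\nu_\ell}{e_\ell}\le\alpha_i,\qquad \int n_\ell(z,q)\,\zeta(e_\ell)\,d\nu_\ell\le q_\ell\qquad\text{for all }\ell=(c,i).$$

For finitely many users in three sectors, this is Problem 1 of [1]: unused bandwidth can be handed out, and unused power removed, without lowering any rate.

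Let $Q_T(\mu)$ be the minimum. Let $Q(\nu)\in[0,\infty]$ be the minimum when the split $\nu$ is imposed. A *partition* $S=(S_c)$ is a family of Borel sets. It defines the split $\nu_{c,1}=\mathbf 1_{S_c}\mu_c$, whose power we denote by $Q(S,\mu)$.

Following [1], put $f(x)=\varphi(x)/\varphi'(x)-x$ and $C=\varphi\circ f^{-1}$. Define

$$H(n,\beta)=\inf_{e>0}\{n\zeta(e)+\beta/e\}=n\chi(\beta/n),\qquad \chi=\frac1{\varphi'\circ f^{-1}} .$$

Thus $H(n,0)=n$. For $\beta>0$, the function $H$ is analytic, the minimizer is $e=C(\beta/n)$, and

$$n\zeta'(e)=\beta/e^2,\qquad \partial_nH=\zeta(e),\qquad\partial_\beta H=1/e.\tag{1}$$

**Lemma 1.** The function $f(x)/x$ is strictly increasing. Consequently:

1. $C(tx)\le tC(x)$ for $t\ge1$;
2. $\log\zeta(e)$ is convex in $\log e$;
3. $\mathcal E(\beta)=\beta\chi'(\beta)/\chi(\beta)$ increases strictly from $\mathcal E(0)=0$ and stays below $1$.

*Proof.* Let $y=1/x$. Integration by parts gives $\varphi(x)=\mathbb E[1/(y+Z)]$. Also $x\varphi'(x)=\mathbb E[Z/(y+Z)]$. Hence $x/(x+f(x))$ is the mean of $Z$ under the exponential law reweighted by $1/(y+Z)$. Its derivative in $y$ is $-\mathrm{Cov}(Z,1/(y+Z))>0$, the covariance being taken under that law. This proves the first claim.

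It follows that $f^{-1}(tx)\le tf^{-1}(x)$, and concavity of $\varphi$ gives 1). The identities $e\zeta'(e)/\zeta(e)=f(x)/x$ at $e=\varphi(x)$, and $\mathcal E(f(x))=f(x)/(x+f(x))$, give 2) and 3). ∎

## IV. Resource Allocation for a Given Split

### A. Fixed Point and Prices

For given $\nu$ and $q$, the least power needed on $\ell=(c,i)$ is

$$I_\ell(\nu,q)=\max_{\beta\ge0}\Big\{\int H(n_\ell(z,q),\beta)\,d\nu_\ell-\alpha_i\beta\Big\}.$$

Indeed, each term of the maximum is a lower bound. Equality holds for $e_\ell=C(\beta_\ell/n_\ell)$, where $\beta_\ell$ solves $\int d\nu_\ell/e_\ell=\alpha_i$. If $\nu_\ell=0$, we set $\beta_\ell=e_\ell=0$.

On the nonzero coordinates, $I(\nu,\cdot)$ is positive and monotone, and $I(\nu,tq)<tI(\nu,q)$ for $t>1$. By Yates's theorem [7], if $Q(\nu)<\infty$ it has a unique fixed point $q$, and $Q(\nu)=\sum q_\ell$. The ping-pong iteration of [1] computes this point. Thus **$Q(S,\mu)$ is the power spent by Algorithm 3 of [1]** with partition $S$.

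The function $I$ is a supremum of continuous functions of $(\nu,q)$. Hence $Q$ is weakly lower semicontinuous, and Problem 1 has a solution.

At the fixed point, put

$$u_\ell=\int a_c\,\zeta(e_\ell)\,d\nu_\ell,\qquad J_{\ell m}=\int a_ch_{\ell m}\,\zeta(e_\ell)\,d\nu_\ell\le\omega_{\ell m}u_\ell .$$

Then $q=u+Jq$ and $J\mathbf 1\le\Omega u$. Therefore

$$J(\mathbf 1+\Omega q)\le(\mathbf 1+\Omega q)-\mathbf 1.\tag{2}$$

Consequently $(\mathrm{Id}-J)^{-1}=\sum_kJ^k$ exists, and $(\mathrm{Id}-J)^{-1}\mathbf 1\le\mathbf 1+\Omega q$. Define the weights and *prices*

$$w=(\mathrm{Id}-J^{\mathsf T})^{-1}\mathbf 1\ge\mathbf 1,\qquad p_\ell(z)=w_\ell H(n_\ell(z,q),\beta_\ell),\qquad \pi_c=\min(p_{c,1},p_{c,2}).$$

We call $(q,w,\beta)$ the *state* of $\nu$. The weight $w_{c,1}$ plays the role of the factor $1+\xi^c$ of [1]. The function whose zeros define the curves of [1] is $1/p_{c,1}-1/p_{c,2}$.

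### B. Sensitivity to the Traffic

Suppose that all entries of $q$ and $w$ are at most a constant $B$. Put $\gamma_\ell=|\nu_\ell|/(\alpha_ie_\ell)$, with $\gamma_\ell=1$ if $\nu_\ell=0$. By Lemma 1, $e_\ell$ varies by a bounded factor over the cell. The bandwidth equation and (1) then give

$$\gamma_\ell\asymp1,\qquad e_\ell\asymp|\nu_\ell|,\qquad\beta_\ell\asymp|\nu_\ell|^2.\tag{3}$$

For another family $\nu'$, write $\langle g\rangle=\int g\,d(\nu'_\ell-\nu_\ell)$ and define

$$d_\ell^2=\langle\gamma_\ell\rangle^2+\langle p_\ell\rangle^2+\sum_{m:\,\omega_{\ell m}>0}\omega_{\ell m}^{-1}\langle a_ch_{\ell m}\zeta(e_\ell)\rangle^2 .$$

The test functions depend only on $\nu$. Note that $d_\ell\lesssim\|\nu'_\ell-\nu_\ell\|_{TV}$.

**Lemma 2.** There is $d_0>0$ such that, if $\max_\ell d_\ell\le d_0$, then

$$Q(\nu')\le Q(\nu)+\sum_\ell\int p_\ell\,d(\nu'_\ell-\nu_\ell)+O\Big(\sum_\ell d_\ell^2\Big).$$

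The constants depend only on $B$, the bandwidths and the data of Assumption 1.

The proof is in Appendix A. Empty bands are allowed.

## V. Determination of the Curves and of the Optimality Gap

The results of this section can be summarized as follows.

> With $K$ users per cell, the excess power per cell has order $K^{-2}$ for an adapted separation, $K^{-1}$ for fixed curves and typical traffic, and $K^{-1/2}$ for fixed curves and the worst traffic.

### A. Optimal Allocation

*Step 1: Prices at an optimum.*

**Lemma 3.** Let $\nu$ be an optimal split of $\mu$.

1. The measure $\nu_{c,i}$ is carried by $\{p_{c,i}=\pi_c\}$.
2. All entries of $q$ and $w$ are bounded by a constant $B_0$ depending only on $U,\Omega_1,\Omega_2$.
3. If $\max_c\|\mu'_c-\mu_c\|_{TV}$ is smaller than a suitable constant, then
$$Q_T(\mu')\le Q_T(\mu)+\sum_c\int\pi_c\,d(\mu'_c-\mu_c)+O\Big(\sum_c\|\mu'_c-\mu_c\|_{TV}^2\Big).\tag{4}$$

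*Proof.* 1) Otherwise, move a small fraction of the misplaced traffic to the cheaper band. By Lemma 2 the power decreases.

2) We have $\int p_\ell\,d\nu_\ell=w_\ell(q_\ell+\alpha_i\beta_\ell)$. By 1), the sum of these integrals over the two bands of cell $c$ is at most $\int p_{c,2}\,d\mu_c$. Bound the latter by taking $e=R_+/\alpha_2$ in the definition of $H$. This gives

$$w_{c,1}q_{c,1}+w_{c,2}q_{c,2}\le w_{c,2}\,U\big(1+\Omega_2\max_jq_{j,2}\big).$$

Hence $q_{c,2}\le U':=U/(1-\Omega_2U)$, and $\Omega_2U'<1$. Now use $w_m\le1+\sum_\ell\omega_{\ell m}w_\ell q_\ell$. It gives $w_{c,2}\le\bar w:=1/(1-\Omega_2U')$. Then $w_{c,1}q_{c,1}\le\bar wU'$, and finally $w_{c,1}\le1+\Omega_1\bar wU'$.

3) Choose a version of $d\nu_{c,1}/d\mu_c$ equal to $1$ on $\{p_{c,1}<p_{c,2}\}$ and to $0$ on $\{p_{c,1}>p_{c,2}\}$. Split $\mu'_c$ with this function and apply Lemma 2. ∎

Let $\Pi_c$ be the class of functions $\pi_c$ obtained when $q,w,\beta$ range over the bounds of Lemma 3 and (3). Write $\|\lambda\|_{\Pi_c}=\sup_{\pi\in\Pi_c}|\int\pi\,d\lambda|$. Summing (4) along finer and finer subdivisions of the segment between any $\mu$ and $\mu'$, in both directions, gives

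$$|Q_T(\mu')-Q_T(\mu)|\le\sum_c\|\mu'_c-\mu_c\|_{\Pi_c}.\tag{5}$$

*Step 2: Shape of the separation.*

**Lemma 4.** Consider a state of the three-sector network and a cell $c$ such that $q_{j,1}>0$ for some $j\ne c$. Then $\partial_y\log(p_{c,1}/p_{c,2})>0$ wherever $p_{c,1}\le p_{c,2}$.

*Proof.* Drop the index $c$ and let $\iota=n_1/a>1$. Then $p_1=w_1\iota a\,\chi(\beta_1/(\iota a))$ and $p_2=a\chi(\beta_2/a)$. So $p_1\le p_2$ forces $\beta_1/\iota<\beta_2$. With $\mathcal E_1=\mathcal E(\beta_1/(\iota a))$ and $\mathcal E_2=\mathcal E(\beta_2/a)$,

$$\partial_y\log(p_1/p_2)=(1-\mathcal E_1)\,\partial_y\log\iota+(\mathcal E_2-\mathcal E_1)\,\partial_y\log a .$$

Both derivatives on the right are positive on $\mathcal D$, and $\mathcal E_1<\mathcal E_2<1$ by Lemma 1. ∎

The reused band is therefore cheaper below a curve $y=d(x)$ and dearer above it. By Lemma 3, every optimal solution is separated by this curve, whether or not the users are aligned as in [1]. If cell $c$ is alone in the reused band, its two bands are interchangeable and a horizontal line can be used. In a general network, the *separating curve* is the set $\{p_{c,1}=p_{c,2}\}$.

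*Step 3: One band per user.* The rounding below is of Shapley–Folkman type; compare [4].

**Theorem 1.** Fix $r_+$, and let users with arbitrary positions have rates $R_k\le r_+/K$. For $K$ larger than a constant, each user can be assigned to a single band so that the power is at most

$$Q_T(\mu)+O(M/K^2).$$

The assignment follows the separating curves of an optimal split, with users on a curve placed on one side or the other.

*Proof.* Take an optimal solution and freeze $q$ and the efficiencies. In a cell using both bands, the two bandwidths and the two powers are affine in the fractions $t_k\in[0,1]$ of the rates sent in band 1. The fractions preserving these four quantities form a nonempty polytope. A vertex has at most four coordinates in $(0,1)$.

We thus have an optimal split with at most four divided users per cell. By Lemma 3, applied to this split, the two prices are equal at each divided user. Move these users entirely to one band. In Lemma 2 the linear term vanishes and $d_\ell\lesssim1/K$. ∎

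### B. Selection of Fixed Curves

Let the nominal traffic measures $\mu_c$ be nonzero and atomless. Lyapunov's convexity theorem, applied to the same four quantities, gives an *optimal partition* $S$, that is, one with $Q(S,\mu)=Q_T(\mu)$. In three sectors, this is the selection made in [1].

Each cell now receives $K$ independent users with positions of law $\mu_c/|\mu_c|$. Their rates are $R_k=|\mu_c|r_k/K$. The $r_k\in[0,r_+]$ are i.i.d., have mean $1$, and are independent of the positions. Cells are independent, and $r_+|\mu_c|\le R_+$. With $\mu^K$ the resulting traffic, the optimality gap is

$$\Delta_K(S)=Q(S,\mu^K)-Q_T(\mu^K)\ge0 .$$

A fixed partition can be infeasible for an unlikely sample, so $\Delta_K$ may have infinite mean. We therefore add a local safeguard. Compute $d_\ell$ between the splits of $\mu$ and $\mu^K$ by $S$. A cell with $\max_id_{c,i}>d_0$ is called *exceptional*, and serves all its users in the protected band. Here $d_0$ is a sufficiently small constant. Let $\bar\Delta_K$ be the gap of this safeguarded rule.

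**Theorem 2.** For every $M$, every atomless $\mu$ and every optimal partition $S$,

$$\mathbb E\,\bar\Delta_K\lesssim M/\sqrt K,\qquad\mathbb P\big(\bar\Delta_K\ne\Delta_K(S)\big)\lesssim M\exp(-\kappa K).$$

*Proof.* Each $d_\ell$ is the Euclidean norm of a centered average of $K$ bounded i.i.d. vectors. So $\mathbb Ed_\ell^2\lesssim1/K$. By the bounded differences inequality, a cell is exceptional with probability $O(\exp(-\kappa K))$. This proves the second bound.

Replace $\mu^K_c$ by $\mu_c$ in the exceptional cells, and apply Lemma 2 to the splits by $S$. The linear term has mean $O(M\exp(-\kappa K))$. The allocation built in Appendix A therefore has mean power at most $Q_T(\mu)+O(M/K)$. Its powers satisfy $q'_{c,2}\le U'+O(d_0)$.

Now restore the exceptional cells, serving them in band 2 with efficiency $R_+/\alpha_2$. The powers in band 1 can only decrease. In band 2, the new coefficients satisfy $u''\le U'+O(d_0)$, so the new matrix $J''$ has column sums at most $1-\kappa$. The vector $u''+J''q'-q'$ is bounded and supported on the exceptional cells. Applying $(\mathrm{Id}-J'')^{-1}$ shows that each such cell adds $O(1)$ to the total power. Hence

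$$\mathbb E\,\bar\Delta_K\le Q_T(\mu)-\mathbb E\,Q_T(\mu^K)+O(M/K).\tag{6}$$

By (5), it remains to prove $\mathbb E\|\mu^K_c-\mu_c\|_{\Pi_c}\lesssim K^{-1/2}$. Write $p_i=H(N_i,v_i^2)$, with $N_i=w_in_i$ and $v_i=\sqrt{w_i\beta_i}$. By (1), the derivatives in $N_i$ and $v_i$ are $\zeta(e)$ and $2\sqrt{N_i\zeta'(e)}$. So $\pi$ is a Lipschitz function of $F=(N_1,N_2,v_1,v_2)$.

Maurer's inequality [8] states that, for $L$-Lipschitz functions $\Phi_k$ and independent random signs,

$$\mathbb E\sup_F\sum_k\varepsilon_k\Phi_k(F(z_k))\le\sqrt2L\;\mathbb E\sup_F\sum_{k,j}\varepsilon_{kj}F_j(z_k).$$

Each $F_j$ is a linear combination, with bounded coefficients, of $1$, $a_c$ and the $a_ch_{\ell m}$. The right side is thus $O((1+\Omega)\sqrt K)$. Symmetrization completes the proof. ∎

*Remark 1.* For deterministic $\mu^K$ with $\max d_\ell\le d_0$, Lemma 2 and (5) give

$$\Delta_K(S)\lesssim\sum_c\|\mu_c^K-\mu_c\|_{\Pi_c}+\sum_\ell d_\ell .$$

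In a fixed network $\Pi_c$ is equicontinuous. The right side therefore tends to zero if $\mu^K\to\mu$ weakly and $\mu_c(\partial S_c)=0$. This recovers Theorem 1 of [1].

### C. Optimality Gap for Typical Traffic

We now perturb the nominal traffic, in the spirit of smoothed analysis [9]. Suppose that Assumption 2 holds. Fix $0<g_-<g_+$ with $r_+g_+\le R_+$, and cut $\mathcal D$ into pixels $P$ by a square grid. Let $g_c$ be arbitrary densities with $2g_-\le g_c\le g_+-g_-$, and let $0<\tau\le g_-/2$. The nominal traffic $\mu^\xi$ has densities

$$g^\xi_c=g_c+\sum_P\xi_{c,P}\mathbf 1_P,\qquad \xi_{c,P}\in[-\tau,\tau].$$

**Theorem 3.** There is $\epsilon_0>0$ such that the following holds for each $\epsilon\le\epsilon_0$ and each sufficiently fine grid. Draw the $\xi_{c,P}$ independently and uniformly in $[-\tau,\tau]$. Fix an optimal partition for $\mu^\xi$, and then draw the users from $\mu^\xi$. Then

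$$\mathbb E\,\bar\Delta_K\lesssim\frac{M}{\tau K}.$$

The constant depends on $\epsilon$ and on the grid. Neither this constant, nor $\epsilon_0$, nor the required mesh depends on $M$, $\tau$ or the choice of the $g_c$.

The proof is in Appendix B.

For three sectors we can identify the leading term. Let $b_\ell=w_\ell\beta_\ell$ and $\theta=(q_{c,1},w_{c,1},b_{c,1},b_{c,2})_{c=A,B,C}\in\mathbb R^{12}$. Regard the prices as functions of $\theta$:

$$p_{c,1}=H(w_{c,1}n_{c,1},b_{c,1}),\qquad p_{c,2}=H(a_c,b_{c,2}),\qquad W_c=p_{c,1}-p_{c,2}.$$

Define

$$\mathcal L(\theta;\nu)=\sum_{c,i}\Big(\int p_{c,i}\,d\nu_{c,i}-\alpha_ib_{c,i}\Big)-\sum_c(w_{c,1}-1)q_{c,1}.$$

**Theorem 4.** Consider the three-sector network, with $\epsilon$ and the grid as in Theorem 3 and with continuous $g_c$. For Lebesgue-almost every $\xi$, the traffic $\mu^\xi$ has a unique optimal split $\nu^*$. It is given by a partition $S$; let $\theta^*$ be its state. The matrices

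$$\mathcal H_0=\nabla_\theta^2\mathcal L(\theta^*;\nu^*),\qquad \mathcal H=\mathcal H_0-\sum_c\int_{\{W_c=0\}}\frac{\nabla_\theta W_c\,\nabla_\theta W_c^{\mathsf T}}{\partial_yW_c}\;g^\xi_c\,dx$$

are invertible, where each curve is parametrized by its abscissa $x$. Moreover,

$$K\,\Delta_K(S)\ \longrightarrow\ \tfrac12\,\Xi^{\mathsf T}\big(\mathcal H^{-1}-\mathcal H_0^{-1}\big)\,\Xi\qquad\text{in distribution.}$$

Here $\Xi$ is centered Gaussian with covariance $\sum_c|\mu^\xi_c|^2\,\mathrm{Cov}\big(r\,\nabla_\theta\pi_c(z)\big)$, where $(r,z)$ is a random user of cell $c$. All derivatives are taken at $\theta^*$.

The proof is in Appendix C. This theorem concerns Algorithm 3 of [1] itself, without the safeguard.

### D. Sharpness of the Three Rates

**Theorem 5.** Consider the three-sector network. In 1) and 2), $S$ ranges over all deterministic partitions, which may depend on $K$.

1. For all nominal densities bounded above and away from zero, and all $t\in(0,1]$,
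$$\limsup_{K\to\infty}\ \sup_S\ \mathbb P\big(\Delta_K(S)\le t/K\big)\lesssim\sqrt t .$$
2. If $\alpha\le1/4$, there are positive continuous nominal densities for which
$$\liminf_{K\to\infty}\ \inf_S\ \mathbb P\big(\Delta_K(S)\ge K^{-1/2}\big)>0 .$$
3. For infinitely many $K$, there are configurations of $K$ users per cell, with equal rates of order $1/K$, for which every one-band assignment has excess power at least $\kappa/K^2$.

The proof is in Appendix D. Part 1) also shows that the limit in Theorem 4 is almost surely positive.

## VI. Conclusions

The loss caused by geographical separation has three sources. Giving each user a single band costs order $K^{-2}$. Fixing the curves before seeing the users costs order $K^{-1}$. A tie between two different optimal designs can raise the cost to order $K^{-1/2}$. None of these losses per cell grows with the size of the network.

Our results do not certify the rate $K^{-1}$ for one prescribed density, such as the uniform one. Nor do they address the cost of computing optimal curves in a large network.

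## Appendix A: Proof of Lemma 2

Fix $\ell$ and drop it from the notation. Let $T=|\nu|=\int\gamma\,d\nu$ and $T'=\int\gamma\,d\nu'$, so that $|T'-T|\le d$. Serve $\nu'$ with efficiency $e'=T'/(\alpha\gamma)$. This meets the bandwidth constraint, and $e'-e=(T'-T)/(\alpha\gamma)$.

Let $u',J'$ be the coefficients associated with $(\nu',e')$, and put $\delta=u'+J'q-q$. Taylor's formula gives

$$\delta_\ell=\langle n\zeta(e)\rangle+(T'-T)\int\frac{n\zeta'(e)}{\alpha\gamma}\,d\nu'+O(d^2).$$

If $T>0$, the integrand equals $(\alpha\beta/T^2)\gamma$ by (1), and $\alpha\beta/T^2\lesssim1$ by (3). The middle term is then

$$\frac{\alpha\beta}{T^2}(T'-T)T'=\langle\beta/e\rangle+O(d^2).$$

If $T=0$, the middle term is $O(T'^2)$, and $H=n=n\zeta(0)$. In both cases,

$$w_\ell\delta_\ell=\langle p_\ell\rangle+O(d_\ell^2),\qquad|\delta_\ell|\lesssim d_\ell.\tag{7}$$

Let $E=J'-J$. Since $E_{\ell m}=\langle ah_{\ell m}\zeta(e)\rangle+O(\omega_{\ell m}d_\ell)$, we have

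$$\sum_mE_{\ell m}^2/\omega_{\ell m}\lesssim d_\ell^2,\qquad\sum_m|E_{\ell m}|\lesssim d_\ell.\tag{8}$$

For small $d_0$, (2) and (8) give $J'(\mathbf 1+\Omega q)\le(\mathbf 1+\Omega q)-\frac12\mathbf 1$. So $(\mathrm{Id}-J')^{-1}$ is nonnegative with bounded row sums. The vector $q'=(\mathrm{Id}-J')^{-1}u'$ is feasible for $\nu'$. The difference $v=q'-q=(\mathrm{Id}-J')^{-1}\delta$ satisfies $\|v\|_\infty\lesssim d_0$.

We also have $v=(\mathrm{Id}-J)^{-1}(\delta+Ev)$. Hence $|v|\lesssim(\mathrm{Id}-J)^{-1}d$ coordinatewise. The row sums of $(\mathrm{Id}-J)^{-1}$ are at most $1+\Omega B$, and its column sums are the $w_m\le B$. By Schur's test, $\|v\|_2\lesssim\|d\|_2$. Finally,

$$\mathbf 1^{\mathsf T}v=w^{\mathsf T}\delta+w^{\mathsf T}Ev,\qquad|w^{\mathsf T}Ev|\le B\Big(\sum_{\ell,m}\frac{E_{\ell m}^2}{\omega_{\ell m}}\Big)^{1/2}\Big(\sum_{\ell,m}\omega_{\ell m}v_m^2\Big)^{1/2}\lesssim\|d\|_2^2 .$$

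Together with (7), this proves the lemma. ∎

## Appendix B: Proof of Theorem 3

In this appendix a *density* takes values in $[g_-,g_+]$. The prices in a cell depend on a finite-dimensional local parameter $\theta$. It consists of $w_i$ and $b_i=w_i\beta_i$ for $i=1,2$, and of the powers of the interferers in each band. We write $p_i^\theta=H(w_in_i,b_i)$ and $\pi^\theta=\min_ip_i^\theta$. There are finitely many local configurations, so all constants can be taken common to the cells.

**Step 1: Both bands are used.** Let $D_1=\mathcal D\cap\{y\ge1/2\}$ and $D_0=\mathcal D\cap\{a\le a_0\}$, with $a_0$ chosen below. Call a traffic measure *spread* if it gives each $D_j$ mass at least $\frac12g_-\,\mathrm{area}(D_j)$.

Consider an optimal split and a cell with spread traffic. Some band $i$ carries half of the traffic of $D_1$. Its bandwidth equation gives $\beta_i\ge\beta_*>0$, with $\beta_*$ independent of $\epsilon$. By Lemma 3, both bands satisfy $wn\le\Gamma a$, where $\Gamma=B_0(1+\Omega B_0)$ is also independent of $\epsilon$.

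Choose $a_0$ with $\chi(\beta_*/a_0)\ge2\Gamma$, and then $\epsilon_0$ with $a(0,\epsilon_0)<a_0$. Thus $D_0$ has positive area. Let $i'$ be the other band. On $D_0$,

$$p_i\ge2\Gamma a,\qquad p_{i'}\le\Gamma a\,\chi(\beta_{i'}/a_-).$$

So either $\chi(\beta_{i'}/a_-)\ge2$, or band $i'$ carries all the traffic of $D_0$. In both cases (3) shows that $\beta_{i'}\gtrsim1$. Hence $\beta_\ell$, $|\nu_\ell|$ and $q_\ell$ are bounded below in both bands.

If all cells are spread, every local parameter therefore lies in a fixed compact box $\Theta$ with positive coordinates.

**Step 2: Pixel averages of the price determine $\theta$.** For $A_0>0$, let $\Theta_0$ be the set of $\theta\in\Theta$ for which $\{p_1^\theta\le p_2^\theta\}$ and $\{p_2^\theta\le p_1^\theta\}$ both have area at least $A_0$ in $\mathcal D$.

**Lemma 5.** For $\theta\in\Theta$, the set $\{p_1^\theta=p_2^\theta\}$ has zero area. For every sufficiently fine grid, all $\theta,\theta'\in\Theta_0$ and all vectors $v$,

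$$|\theta-\theta'|\lesssim\max_P\Big|\int_P(\pi^\theta-\pi^{\theta'})\,dz\Big|,\qquad|v|\lesssim\max_P\Big|\int_Pv\cdot\nabla_\theta\pi^\theta\,dz\Big|.$$

*Proof.* The prices are analytic in $z$ on the plane with the sites removed, which is connected. An analytic identity that holds on a set of positive area therefore holds on this whole domain.

At a site of $\mathcal N_{c,1}\setminus\mathcal N_{c,2}$, the price $p_1^\theta$ tends to infinity while $p_2^{\theta'}$ stays bounded. So $\{p_1^\theta=p_2^{\theta'}\}$ has zero area for all $\theta,\theta'$. In particular, $\Theta_0$ is compact.

Next let $z\to0$. The SINR $x=f^{-1}(b_i/(w_in_i))$ tends to infinity, and $p_i=b_i/(\varphi(x)-x\varphi'(x))$. We have $\varphi(x)\sim\log x$, $x\varphi'(x)\to1$ and $f(x)\sim x\log x$. Hence

$$p_i^\theta(z)\sim\frac{b_i}{s\log(1/|z|)},\qquad a(z)\,x\to0.\tag{9}$$

Suppose that $\pi^\theta=\pi^{\theta'}$ on $\mathcal D$, with $\theta,\theta'\in\Theta_0$. For each $i$, we then have $p_i^\theta=p_i^{\theta'}$ on a set of positive area, hence everywhere. By (9), $b_i=b_i'$. Since $H$ is strictly increasing in its first argument, $w_in_i=w_i'n_i'$. The constant $1$ and the nonzero cross gains of band $i$ are linearly independent, since these gains have distinct poles. So $\theta=\theta'$.

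Suppose next that $v\cdot\nabla_\theta\pi^\theta=0$ almost everywhere. In the same way, $\partial_vp_i^\theta\equiv0$ for each $i$. By (1), this reads $x\,\partial_v(w_in_i)+\partial_vb_i\equiv0$. Letting $z\to0$ and using (9) gives $\partial_vb_i=0$. Linear independence then gives $v=0$.

Now consider all secants $(\pi^\theta-\pi^{\theta'})/|\theta-\theta'|$ and all derivatives $v\cdot\nabla_\theta\pi^\theta$ with $|v|=1$, for parameters in $\Theta_0$. This set is compact in $L^1(\mathcal D)$. To see this, extract a subsequence along which the parameters and directions converge, and use dominated convergence off the null tie set. We have just shown that the set does not contain $0$.

Averaging over pixels converges to the identity, uniformly on compact subsets of $L^1$, as the mesh tends to zero. For a fine grid, the pixel averages of these functions are thus bounded away from zero in $L^1$. ∎

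**Step 3: From the sample back to the density.** Let $\mathcal G$ contain the indicators of $D_0$ and $D_1$. For each $\theta\in\Theta$, let it also contain every product of

- the indicator of $\{p_1^\theta<p_2^\theta\}$, $\{p_1^\theta=p_2^\theta\}$ or $\{p_1^\theta>p_2^\theta\}$, and
- one of $1$, $1/e_i$, $p_i^\theta$, $ah_{\ell m}\zeta(e_i)$, or a coordinate of $\nabla_\theta p_i^\theta$.

This class is defined by finitely many functions analytic near the compact set $\mathcal D\times\Theta$. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an}$ [10], and so it is a VC-subgraph class [11]. Bounded VC-subgraph classes are Donsker, and their empirical processes have sub-Gaussian suprema uniformly in the law [12, Secs. 2.5, 2.6, 2.14]. The bounded factor $r_k$ does not affect this. Thus

$$X_c=\sup_{g\in\mathcal G}\Big|\int g\,d(\mu_c^K-\mu_c^\xi)\Big|\quad\text{satisfies}\quad\mathbb P\big(X_c>t/\sqrt K\,\big|\,\xi\big)\lesssim\exp(-\kappa t^2).\tag{10}$$

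Call a sample *regular* if $X_c\le d_1$, for a small constant $d_1$. Regular samples are spread.

Suppose that every cell carries a density or a regular sample. By Step 1 and Lemma 3, at an optimum each set $\{p_i=\pi\}$ has traffic $\gtrsim1$. For small $d_1$, it then has area $\gtrsim1$. We fix $A_0$ accordingly, so that all optimal local parameters lie in $\Theta_0$.

Let $N_c(\theta)=\int\pi^\theta\,d(\mu_c^K-\mu_c^\xi)$. Tie sets have sample mass at most $X_c$. Differentiating along a segment in $\Theta$ therefore gives

$$|N_c(\theta)-N_c(\theta')|\lesssim X_c\,|\theta-\theta'|.\tag{11}$$

Let $\hat\mu$ be a network as above, with optimal local parameters $\hat\theta_c$. In a set $\mathcal C$ of sampled cells, replace $\mu_c^K$ by $\mu_c^{\xi+v}$, where $v$ is small. Call the result $\mu'$. Split each new density according to the prices $p_i^{\hat\theta_c}$.

The optimal split of the sample follows the same rule, except on the tie set. So $d_{c,i}\lesssim X_c+|v_c|$ for $c\in\mathcal C$, and $d_{c,i}=0$ elsewhere. Lemma 2 yields

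$$Q_T(\mu')\le Q_T(\hat\mu)+\sum_{c\in\mathcal C}\Big(-N_c(\hat\theta_c)+\sum_Pv_{c,P}\int_P\pi^{\hat\theta_c}dz+O(X_c^2+|v_c|^2)\Big).\tag{12}$$

**Step 4: Replacing one cell at a time.** We may assume that $K$ is large. Let $\tilde\mu_c=\mu_c^K$ if the sample is regular, and $\tilde\mu_c=\mu_c^\xi$ otherwise. By (5) and (10),

$$\mathbb E|Q_T(\tilde\mu)-Q_T(\mu^K)|\lesssim M\exp(-\kappa K).$$

As in Lindeberg's method, we pass from $\mu^\xi$ to $\tilde\mu$ one cell at a time. By (6), it suffices to show that each replacement lowers the mean of $Q_T$ by $O(1/(\tau K))$.

Consider the replacement of cell $c$. Condition on the current measures of the other cells, which are independent of $\xi_c$ and of the users of $c$. Drop the index $c$. Let $G(\xi)$ be the minimum power before the replacement, and $\theta$ an optimal local parameter. Let $\hat G$ and $\hat\theta$ be the corresponding objects after it.

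Suppose that the sample is regular. Let $L$ be the least positive multiple of $K^{-1/2}$ exceeding $\kappa_1X$, where $\kappa_1$ is a large constant. By (11) and Lemma 5, there are a pixel $P$ and a sign, $t=\pm L$, such that

$$t\int_P(\pi^{\hat\theta}-\pi^\theta)\,dz\le-|N(\hat\theta)-N(\theta)|.$$

Let $\mathbf e_P$ be the corresponding coordinate vector. Taking $d_1$ small makes $L$ small, so (12) and (4) apply. They give

$$G(\xi+t\mathbf e_P)\le\hat G-N(\theta)+t\int_P\pi^\theta dz+O(L^2),$$

$$G(\xi-t\mathbf e_P)\le G(\xi)-t\int_P\pi^\theta dz+O(L^2).$$

Define

$$\mathcal R_P(\xi,L)=2G(\xi)-G(\xi+L\mathbf e_P)-G(\xi-L\mathbf e_P)+\kappa_2L^2 .$$

By (4), this is nonnegative for a large constant $\kappa_2$. Adding the two inequalities above, we obtain

$$\hat G-G(\xi)\ge N(\theta)-\sum_P\mathcal R_P(\xi,L)-O(L^2).\tag{13}$$

For fixed $L$, integrate the second difference over $\xi_P\in[-\tau,\tau]$. Showing only this variable, the result is

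$$\int_0^L\big[G(\tau-t)-G(\tau+t)+G(-\tau+t)-G(-\tau-t)\big]\,dt .$$

This is $O(L^2)$, because $G$ is Lipschitz by (5). So the mean of $\mathcal R_P(\xi,L)$ over $\xi$ is $O(L^2/\tau)$.

By (10), $\mathbb P(L=j/\sqrt K\mid\xi)\lesssim\exp(-\kappa j^2)$, uniformly in $\xi$. The parameter $\theta$ does not depend on the sample, so $N(\theta)$ is centered. Its mean on the regular event is therefore $O(\exp(-\kappa K))$. Off this event, $\hat G=G(\xi)$. Taking expectations in (13),

$$\mathbb E[G(\xi)-\hat G]\lesssim\exp(-\kappa K)+\sum_{j\ge1}\exp(-\kappa j^2)\frac{j^2}{\tau K}\lesssim\frac1{\tau K}.\qquad∎$$

## Appendix C: Proof of Theorem 4

Here $\theta\in\mathbb R^{12}$ is the global parameter. It is determined by the three local parameters. We write $\nabla$ for $\nabla_\theta$.

**Stationarity.** By (1), the equations $\nabla\mathcal L(\theta;\nu)=0$ are the bandwidth equations, the equation $q=I(\nu,q)$ in band 1, and $w=\mathbf 1+J^{\mathsf T}w$. So a stationary point is the state of $\nu$, and the stationary value is $Q(\nu)$.

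In the variables $(\beta,q,w)$, the linearized system can be solved in that order. The bandwidth equations have nonzero derivatives in $\beta$. After eliminating $\beta$, the equations for $q$ have matrix $\mathrm{Id}-J$. Those for $w$ have matrix $\mathrm{Id}-J^{\mathsf T}$. Hence $\mathcal H_0$ is invertible.

**Uniqueness.** By (4), $G(\xi)=Q_T(\mu^\xi)$ is semiconcave, and the pixel integrals of any optimal price form a supergradient. By Alexandrov's theorem [13, Ch. 13], at almost every $\xi$ the function $G$ is differentiable and all supergradients at $\xi+v$ lie within $O(|v|)$ of its gradient. Fix such a $\xi$.

Lemma 5 shows that the optimal state $\theta^*$ is unique. Since ties are null, the optimal split is unique too. It also shows that every optimal state $\theta(v)$ for $\mu^{\xi+v}$ satisfies $\theta(v)-\theta^*=O(|v|)$.

**The matrix $\mathcal H$.** Let $\Lambda(\theta)$ be the value of $\mathcal L(\theta;\nu)$ when $\mu^\xi$ is split according to the prices at $\theta$. We have

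$$\nabla\int\pi_c\,d\mu_c^\xi=\int\nabla p_{c,2}\,d\mu^\xi_c+\int_{\{W_c<0\}}\nabla W_c\,d\mu_c^\xi .$$

At $\theta^*$, the curve $\{W_c=0\}\cap\mathcal D$ meets each line in finitely many points. Otherwise $W_c$ would vanish on a segment, by analyticity. Follow the line from that segment in a direction avoiding the origin. We reach either an interfering site, where $W_c\to\infty$, or infinity, where $p_{c,1}/p_{c,2}\to w_{c,1}>1$. Both contradict analytic continuation.

So, apart from finitely many points, the curve lies in the interiors of the pixels, where $g_c^\xi$ is continuous. By Lemma 4 and compactness, $\partial_yW_c\gtrsim1$ near the curve. The height of the curve is therefore Lipschitz in $\theta$, with gradient $-\nabla W_c/\partial_yW_c$. Dominated convergence in $x$ shows that $\nabla\Lambda$ is differentiable at $\theta^*$, with derivative $\mathcal H$.

Stationarity for $\mu^{\xi+v}$ now reads

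$$\mathcal H(\theta(v)-\theta^*)+\sum_{c,P}v_{c,P}\int_P\nabla\pi_c\,dz=o(|v|).$$

So all the vectors $\int_P\nabla\pi_c\,dz$ lie in the range of $\mathcal H$. By Lemma 5 they span $\mathbb R^{12}$. Hence $\mathcal H$ is invertible.

**Expansion of the minimum power.** We use the classical argument for estimating equations [12, Sec. 3.3]. Put $N=\sum_cN_c$ and

$$\Xi_K=\sqrt K\sum_c\int\nabla\pi_c^{\theta^*}\,d(\mu^K_c-\mu_c^\xi).$$

By the central limit theorem, $\Xi_K$ converges in law to $\Xi$.

Let $\hat\theta$ be an optimal state for $\mu^K$. By (5), $Q_T(\mu^K)\to G(\xi)$ in probability. Applying (12) to the three cells gives, for each small fixed $v$,

$$G(\xi+v)-G(\xi)\le\sum_{c,P}v_{c,P}\int_P\pi_c^{\hat\theta}\,dz+O(|v|^2)+o_{\mathbb P}(1).$$

The pixel integrals of $\pi^{\hat\theta}$ therefore converge in probability to the gradient of $G$. By Lemma 5, $\hat\theta\to\theta^*$ in probability.

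The class $\mathcal G$ is Donsker, $\nabla\pi_c^\theta$ is continuous in $L^2$ as a function of $\theta$, and tie sets are null. Asymptotic equicontinuity has two consequences, uniformly on shrinking neighborhoods of $\theta^*$. The sample mass of the ties is $o_{\mathbb P}(K^{-1/2})$, and

$$\sum_c\int_{\{W_c\ne0\}}\nabla\pi_c^\theta\,d(\mu_c^K-\mu_c^\xi)=\Xi_K/\sqrt K+o_{\mathbb P}(K^{-1/2}).\tag{14}$$

Stationarity of $\hat\theta$ thus gives $\nabla\Lambda(\hat\theta)=-\Xi_K/\sqrt K+o_{\mathbb P}(K^{-1/2})$. Hence $\sqrt K(\hat\theta-\theta^*)=-\mathcal H^{-1}\Xi_K+o_{\mathbb P}(1)$.

Now $Q_T(\mu^K)=\Lambda(\hat\theta)+N(\hat\theta)$. Expand $\Lambda$ to second order, and integrate (14) from $\theta^*$ to $\hat\theta$. We obtain

$$Q_T(\mu^K)=G(\xi)+N(\theta^*)-\frac{\Xi_K^{\mathsf T}\mathcal H^{-1}\Xi_K}{2K}+o_{\mathbb P}(1/K).$$

**Expansion for the fixed partition.** Let $\nu^K$ be the split of $\mu^K$ by $S$. Near $\theta^*$, the smooth function $\mathcal L(\cdot;\nu^K)$ converges in probability to $\mathcal L(\cdot;\nu^*)$ in $C^2$. Its value at $\theta^*$ is $G(\xi)+N(\theta^*)$, and its gradient there is $\Xi_K/\sqrt K$.

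By the inverse function theorem, with probability tending to one it has a stationary point $\theta^*-\mathcal H_0^{-1}\Xi_K/\sqrt K+o_{\mathbb P}(K^{-1/2})$. Hence

$$Q(S,\mu^K)=G(\xi)+N(\theta^*)-\frac{\Xi_K^{\mathsf T}\mathcal H_0^{-1}\Xi_K}{2K}+o_{\mathbb P}(1/K).$$

Subtracting the two expansions proves the theorem. ∎

## Appendix D: Proof of Theorem 5

In three sectors, (2) gives $\sum_\ell w_\ell\le6+\Omega Q(\nu)$. Lemma 2 and (3) therefore hold with uniform constants at every split whose excess power is at most $1$.

### Proof of 1)

Consider the state of the split of $\mu^K$ by $S$. For $\delta>0$, define the misassigned set

$$\mathcal B_c=\big(S_c\cap\{p_{c,1}>p_{c,2}+\delta\}\big)\cup\big((\mathcal D\setminus S_c)\cap\{p_{c,2}>p_{c,1}+\delta\}\big).$$

If $\mu_c^K(\mathcal B_c)\ge\delta$, move a mass $\kappa\delta$ of this traffic to the other band, with $\kappa$ small. By Lemma 2, this saves more than $\kappa_0\delta^2$ for a constant $\kappa_0>0$. Take $\delta=\sqrt{t/(\kappa_0K)}$. On the event $\mathcal A=\{\Delta_K(S)\le t/K\}$, we then have $\mu_c^K(\mathcal B_c)<\delta$ in all cells.

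Below we discard events whose probability is $o(1)$ uniformly in $S$.

*Some cell uses both bands.* Suppose that all three reused masses are at most a small constant $m$. Then $p_{c,1}=a+O(m)$ by (3), whereas $p_{c,2}-a\gtrsim1$. All protected users are then misassigned, which is impossible on $\mathcal A$.

So some cell has reused mass greater than $m$, and there $p_{c,1}-a\gtrsim1$. Its protected mass is also $\gtrsim1$, since otherwise all its reused users would be misassigned.

By the law of large numbers and a union bound, we may fix a cell in which $S_c$ and its complement have area $\gtrsim1$. It suffices to bound the probability that $\mathcal A$ occurs with both sample masses of this cell $\gtrsim1$. In that case $\beta_1$ and $\beta_2$ lie in a fixed compact interval $\mathcal I\subset(0,\infty)$.

For such parameters the sets $\mathcal B_c$ belong to a class of bounded VC dimension, as in Appendix B. Since $K\delta/\log K\to\infty$, the relative deviation inequality [14] applies. With probability $1-o(1)$, every event $\{z\in\mathcal B,\ r\ge1\}$ of probability at least $\delta$, with $\mathcal B$ in this class, has frequency at least half its probability. Thus $\mathrm{area}(\mathcal B_c)\le\kappa_1\delta$ for a constant $\kappa_1$.

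*This confines $\beta_2$ to a short interval.* Condition on the identities, positions and rates of the reused users of all three cells. This fixes $p_1=p_{c,1}$, which has a bounded Lipschitz constant in $z$. Let $\mathcal B(\beta)$ be the misassigned set when $p_{c,2}=H(a,\beta)$. Let $\mathcal I'$ be the set of $\beta\in\mathcal I$ with $\mathrm{area}(\mathcal B(\beta))\le\kappa_1\delta$.

Take $\beta<\beta'$ in $\mathcal I'$. By (1), $H(a,\beta')-H(a,\beta)\ge\kappa(\beta'-\beta)$. Suppose that $\lambda=\kappa(\beta'-\beta)-2\delta$ is positive. Let $F$ be the function $p_1-H(a,\beta)-\delta$, truncated to $[0,\lambda]$.

Then $F=0$ on $S_c\setminus\mathcal B(\beta)$, and $F=\lambda$ outside $S_c\cup\mathcal B(\beta')$. Both sets have area $\gtrsim1$. The gradient of $F$ is bounded, and it vanishes almost everywhere outside $\mathcal B(\beta)\cup\mathcal B(\beta')$. With $\bar F$ the average of $F$, the Poincaré inequality on the convex set $\mathcal D$ gives

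$$\lambda\lesssim\int|F-\bar F|\,dz\lesssim\int|\nabla F|\,dz\lesssim\delta .$$

Hence $\mathcal I'$ has diameter $O(\delta)$.

*Anti-concentration.* Let $\beta_0=\inf\mathcal I'$. If $\beta_2\in\mathcal I'$, the bandwidth equation gives

$$\Big|\sum_{k:\,z_k\notin S_c}\frac{R_k}{C(\beta_0/a(z_k))}-\alpha_2\Big|\lesssim\delta .$$

Conditionally, this sum has $\gtrsim K$ i.i.d. terms of size $O(1/K)$. Each has variance $\gtrsim K^{-2}$. Indeed, the positions have a bounded density, and $1/C(\beta_0/a)$ has radial derivative bounded below. By the Berry–Esseen theorem, the probability is $O(\delta\sqrt K+K^{-1/2})=O(\sqrt t)+o(1)$. ∎

### Proof of 2)

*Light traffic.* We have $\zeta(e)=1+e+O(e^2)$. By the Cauchy–Schwarz inequality, the minimum of $\int ne\,d\nu$ under $\int d\nu/e\le\alpha_i$ is $(\int\sqrt n\,d\nu)^2/\alpha_i$. For traffic $t\nu$ with $t\to0$, all efficiencies and powers are $O(t)$. Thus, uniformly over $\nu$ of bounded mass,

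$$Q(t\nu)=t\sum_\ell\int a\,d\nu_\ell+t^2Q_2(\nu)+O(t^3),\tag{15}$$

$$Q_2(\nu)=\sum_{c,i}\frac1{\alpha_i}\Big(\int\sqrt a\,d\nu_{c,i}\Big)^2+\sum_{c\ne j}\int ah_{(c,1),(j,1)}\,d\nu_{c,1}\int a\,d\nu_{j,1}.$$

The first term of (15) is the same for all splits of a given traffic.

In sector $A$, let $\rho(z)=ah_{(A,1),(B,1)}=(|z|/|z-o_B|)^s\le1$. Its level curves are not circles centered at the origin. We can therefore choose interior points $z_1,z_2$, off the line joining the two sites, with $\rho(z_1)=\rho(z_2)$ and $|z_1|\ne|z_2|$. Move $z_2$ along a short arc $z_2(u)$, $u\in[-1,1]$, of constant modulus, so that $\rho(z_2(u))-\rho(z_1)$ has the sign of $u$.

Define a traffic $\lambda^u$ as follows. Cell $A$ has mass $1/\sqrt a$ at each of $z_1$ and $z_2(u)$. Cell $B$ has the mirror image of this traffic, and cell $C$ is empty.

For a split of $\lambda^u$, put $Y_c=\int\sqrt a\,d\nu_{c,1}$. Let $\rho_*$ be the smaller of the two values of $\rho$. The arithmetic-geometric mean and Cauchy–Schwarz inequalities give

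$$Q_2(\nu)\ge\sum_{c=A,B}\Big(\frac{Y_c^2}{\alpha_1}+\frac{(2-Y_c)^2}{\alpha_2}\Big)+2\rho_*Y_AY_B .$$

The right side is strictly convex. It is minimized at

$$Y_A=Y_B=Y^*=\frac{2\alpha_1}{\alpha_1+\alpha_2+\rho_*\alpha_1\alpha_2}.$$

Since $\alpha\le1/4$ means $\alpha_1\le\alpha_2$, we have $0<Y^*<1$.

Let $\nu^{j,u}$ be the split in which both cells take all their reused traffic from their point $z_j$, with $Y_c=Y^*$. The equality cases show that the minimizers of $Q_2$ are exactly the $\nu^{j,u}$ with $\rho(z_j)=\rho_*$.

*An exact tie.* Smooth the atoms of $\lambda^u$ at scale $t$, and add the constant density $t$ in all three cells. Call the result $\lambda^{u,t}$.

Let $t\to0$ and $u\to u_0$. The function $Q_2$ is weakly continuous, and every split of $\lambda^{u_0}$ is a limit of splits of $\lambda^{u,t}$. By (15), optimal splits of $t\lambda^{u,t}$, divided by $t$, can only accumulate at minimizers of $Q_2$.

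Fix a small radius in a metric for weak convergence. Say that a split has *type $j$* if, after division by $t$, it lies in the closed ball of that radius around $\nu^{j,u}$. By compactness we can fix $t$ so small that, for all $u$, every optimal split has type 1 or type 2. We can also ensure that only type 1 occurs at $u=1$, and only type 2 at $u=-1$.

The set of $u$ admitting an optimal split of type $j$ is closed, by (5) and lower semicontinuity of $Q$. These two nonempty closed sets cover $[-1,1]$, so they meet. Let $\mu=t\lambda^{u,t}$ at a common point.

The two optimal splits of $\mu$ have prices $\pi^1,\pi^2$ in cell $A$. By Lemma 4, their reused traffic in that cell occupies sets $S^j=\{p_1^j<p_2^j\}$. Since $Y^*<1$, both $S^1\setminus S^2$ and $\mathcal D\setminus(S^1\cup S^2)$ have positive area.

The function $\pi^1-\pi^2$ is not constant. Indeed, outside $S^1\cup S^2$ it equals $H(a,\beta_2^1)-H(a,\beta_2^2)$. By (1), this is strictly monotone in $a$ unless $\beta_2^1=\beta_2^2$. If $\beta_2^1=\beta_2^2$, the difference vanishes there but is negative on $S^1\setminus S^2$.

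In cell $A$, let $g$ be $\pi^1-\pi^2$ minus its $\mu_A$-average. Put $g=0$ in the other cells, and let $\mu^\pm=(1\pm\delta g)\mu$. Apply (4) to $\mu^+$ with $\pi^2$, and to $\mu^-$ with $\pi^1$. This gives

$$Q_T(\mu^+)+Q_T(\mu^-)\le2Q_T(\mu)-\delta\int g^2d\mu_A+O(\delta^2).\tag{16}$$

*No partition suits both perturbations.* Take allocations for $(S,\mu^+)$ and $(S,\mu^-)$. As in geometric programming, form the geometric means of their efficiencies and of their powers. By Lemma 1 and the Cauchy–Schwarz inequality, these are feasible for $(S,\sqrt{1-\delta^2g^2}\,\mu)$. With (5), we obtain for every $S$

$$Q(S,\mu^+)+Q(S,\mu^-)\ge2Q_T(\mu)-O(\delta^2).\tag{17}$$

*A two-point argument.* Suppose that $\mathbb P(\Delta_K(S_K)\ge K^{-1/2})\to0$ along a subsequence, for some partitions $S_K$. Take $\delta=L/\sqrt K$ with $L$ fixed. The likelihood ratio of a sample from $\mu^\pm$ to one from $\mu$ has second moment $(1+O(\delta^2))^K$, which is bounded. So the same probability tends to zero under $\mu^\pm$.

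Apply Lemma 2 to pass from the split of the sample by $S_K$ to the split of $\mu^\pm$ by $S_K$. By Lemma 1 and (1), each test function is a fixed bounded function times a bounded Lipschitz function of $n_\ell(z,q)$. Here $q$ ranges over a bounded finite-dimensional set.

This class has uniform-norm entropy $O(1/\varepsilon)$ at scale $\varepsilon$, also after multiplication by the indicator of a fixed set. Dudley's entropy bound [12] shows that its empirical discrepancy has mean $O(K^{-1/2})$, with a constant independent of $S_K$ and $L$. The same holds for the classes $\Pi_c$.

For large $K$ in the subsequence and for each sign, some realization of the sample therefore satisfies

$$Q(S_K,\mu^\pm)\le Q(S_K,\mu^K)+O(K^{-1/2})\le Q_T(\mu^K)+O(K^{-1/2})\le Q_T(\mu^\pm)+O(K^{-1/2}).$$

Combining this with (16) and (17), and letting $K\to\infty$, gives $L\int g^2d\mu_A\lesssim1$. This is false for large $L$. ∎

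### Proof of 3)

In each sector, put $K$ users of rate $R/K$ at the same point of the symmetry axis. The power is a smooth function of the three reused masses, which lie in $[0,R]$. As $R\to0$, its Hessian tends uniformly to

$$2a\big[(\alpha_1^{-1}+\alpha_2^{-1})\,\mathrm{Id}+\rho\,(\mathbf 1\mathbf 1^{\mathsf T}-\mathrm{Id})\big].$$

This matrix is positive definite because $\rho\le1$. For a small fixed $R$, the power is thus strongly convex. By symmetry, its minimizer is $\vartheta R\mathbf 1$ for some $\vartheta\in[0,1]$.

A band left empty in all cells has price $a$, which is less than the price of the other band. So $0<\vartheta<1$ by Lemma 3.

In a one-band assignment, the reused masses are multiples of $R/K$. The excess power is therefore $\gtrsim\mathrm{dist}(K\vartheta,\mathbb Z)^2/K^2$. For at least one of any two consecutive values of $K$, this distance is at least $\frac12\mathrm{dist}(\vartheta,\mathbb Z)$. ∎
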